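# Optimal Hardy weights for Sobolev–Bregman forms on arbitrary graphs, and the sharp fractional Hardy inequality on ℤ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogdan, Gupta, Kaleta and Szczukiewicz constructed critical Hardy weights for the $L^p$ Sobolev–Bregman forms of two one-dimensional operators. We characterize all Hardy weights, and all critical ones, for these forms on an arbitrary graph. We prove that every infinite connected transient graph, with any killing term, has a strictly positive optimal Hardy weight for every $p\in(1,\infty)$. For $\Delta^\sigma$ on $\mathbb Z$, with $\sigma\in(0,1)\setminus\{\frac12\}$, we find an explicit optimal weight that exceeds the sharp power weight $\Lambda|x|^{-2\sigma}$ at every $x\ne0$. We also determine the exact criticality range of the earlier weights in all dimensions, and answer a question about their lower-order terms.

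## 1. Introduction

### Setting

Fix $p\in(1,\infty)$ and put
$$\theta=\frac1p,\qquad \theta'=1-\theta,\qquad a=\min\Big\{p-1,\frac1{p-1}\Big\}.$$
Thus $\{\theta,\theta'\}=\{\frac1{1+a},\frac a{1+a}\}$. We write $t^{\langle r\rangle}=|t|^r\operatorname{sgn}t$ and $\langle x\rangle=\max\{1,|x|\}$, and often $u_x$ for $u(x)$.

A *graph* $(X,k,c)$ consists of a countably infinite set $X$, a symmetric kernel $k\ge0$ with zero diagonal and $\sum_yk(x,y)<\infty$, and a killing term $c\ge0$. Graphs are connected but need not be locally finite. Dirichlet conditions are encoded by $c$. Put
$$Lu(x)=\sum_yk(x,y)(u_x-u_y)+c_xu_x,$$
$$\mathcal E_p(u)=\frac12\sum_{x,y}k(x,y)(u_x-u_y)\big(u_x^{\langle p-1\rangle}-u_y^{\langle p-1\rangle}\big)+\sum_xc_x|u_x|^p .$$

A function $w\ge0$ is a *Hardy weight* if $\mathcal E_p(u)\ge\sum w|u|^p$ for all $u$ in the space $C_c$ of finitely supported functions. It is *critical* if no other Hardy weight dominates it.

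Call $f>0$ *admissible* if $\sum_yk(x,y)(f_y^\theta+f_y^{\theta'})<\infty$ for all $x$. For such $f$ define
$$W_f=\theta'\,\frac{Lf^\theta}{f^\theta}+\theta\,\frac{Lf^{\theta'}}{f^{\theta'}},\qquad k_f(x,y)=k(x,y)\big(f_x^\theta f_y^{\theta'}+f_x^{\theta'}f_y^\theta\big).$$

For $0<\sigma<1$, the fractional Laplacian $\Delta^\sigma$ on $\mathbb Z^d$ is the operator $L$ of a kernel $k_\sigma(x-y)\asymp|x-y|^{-d-2\sigma}$. For $d=1$ and $x\neq0$ (see [CR]),
$$k_\sigma(x)=\frac{\Gamma(1+2\sigma)\sin\pi\sigma}{\pi}\,\frac{\Gamma(|x|-\sigma)}{\Gamma(|x|+1+\sigma)}
=\frac{\sin\pi\sigma}\pi\int_0^\infty e^{-|x|t}\Big(2\sinh\frac t2\Big)^{2\sigma}dt. \tag{1}$$
The second equality is a beta integral. For $0<\alpha<d/2$, let $\kappa_{-\alpha}=\Delta^{-\alpha}\delta_0$ be the Riesz kernel.

### Previously known results

Bogdan, Gupta, Kaleta and Szczukiewicz [BGKS] proved a ground-state representation for $\mathcal E_p$. It shows that $W_f$ is a Hardy weight when $f^\theta$ and $f^{\theta'}$ are superharmonic. They proved that $W_f$ is critical in two cases:

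* the Dirichlet Laplacian on $\mathbb N$, with $f=x^{\alpha(1+a)}$ and $0<\alpha\le\frac1{1+a}$;
* $\Delta^\sigma$ on $\mathbb Z$ with $\sigma<\frac12$, $f=\kappa_{-\alpha}^{1+a}$ and $\sigma<\alpha\le\frac{2\sigma+a}{2(1+a)}$.

They do not treat the necessity of these ranges or null-criticality. On $\mathbb N$ they deduce a sharp inequality with weight $x^{-2}$. On $\mathbb Z$ they leave open whether the lower-order terms of their weights are nonnegative, which would give the fractional analogue. I know of no stronger criticality result for discrete Sobolev–Bregman forms with $p\ne2$.

For $p=2$, optimal weights go back to [DFP] in the continuum and to [KPP1] on graphs. Hake, Keller and Pogorzelski [HKP2] proved that $L\sqrt{G\mu}/\sqrt{G\mu}$ is critical on every transient graph, where $G$ is the Green operator and $0\le\mu\in\ell^1$, $\mu\neq0$. They proved that it is optimal if $Gc\not\equiv1$. That condition fails whenever $k$ is recurrent. Further criteria, under additional hypotheses, appear in [HKP3, DKP]. Still for $p=2$, the Riesz-kernel weights were classified on $\mathbb Z$ in [KN] and on $\mathbb Z^d$ in [HKP1].

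Fractional inequalities with pure power weights are known on lattices without sharp constants [Dy]. They are known with sharp constants for $p=2$ and operators on the half-line [SW]. The continuum Sobolev–Bregman theory is developed in [BJLP, BDS]. The paper [FN] treats fractional $p$-Laplacians, whose energies differ from $\mathcal E_p$ when $p\neq2$.

### New results

**Theorem 1.** On every graph the following hold.

(a) A function $w\ge0$ is a Hardy weight if and only if $w\le W_f$ for some admissible $f$.

(b) A Hardy weight $w$ is critical if and only if $w=W_f$ for an admissible $f$ such that $k_f$ is recurrent. Up to a constant factor, $f$ is then the only admissible function with $W_f\ge w$.

(c) Suppose $w=W_f$ is critical and $\sum wf=\infty$. Then for every finite $K$ and $\varepsilon>0$, the inequality $\mathcal E_p(u)\ge(1+\varepsilon)\sum w|u|^p$ fails for some $u\in C_c$ vanishing on $K$.

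In (b), the function $f^{1/p}$ is the *ground state*. As usual, a critical weight is *optimal* (or *null-critical*) if $\sum wf=\infty$, and *positive-critical* otherwise.

A graph is *transient* if $c\ne0$ or $k$ is not recurrent. By (b) with $f=1$, only transient graphs have nonzero Hardy weights.

**Theorem 2.** Let the graph be transient.

(a) If $0\le\mu\in\ell^1$, $\mu\ne0$ and $f=G\mu$, then $W_f$ is a critical Hardy weight. It is optimal if $\sum cf\ne\sum\mu$, and in particular if $c=0$.

(b) With no further assumption, there is a strictly positive optimal Hardy weight.

Part (a) extends the theorem of [HKP2] to all $p$. To my knowledge, part (b) is new even for $p=2$.

For the lattice results, put
$$\lambda_d(s)=4^\sigma\frac{\Gamma(\frac s2+\sigma)\,\Gamma(\frac{d-s}2)}{\Gamma(\frac s2)\,\Gamma(\frac{d-s}2-\sigma)}=\lambda_d(d-2\sigma-s).$$
The reflection and duplication formulas give
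$$\lambda_1(s)=\frac2\pi\,\Gamma(1-s)\Gamma(1-s')\sin\frac{\pi s}2\sin\frac{\pi s'}2,\qquad s'=1-2\sigma-s. \tag{2}$$

**Theorem 3.** Let $\sigma\in(0,1)\setminus\{\frac12\}$, and let $\mathcal E_p$ be the form of $\Delta^\sigma$ on $\mathbb Z$. If $\sigma<\frac12$, take $X=\mathbb Z$. If $\sigma>\frac12$, take $X=\mathbb Z\setminus\{0\}$, that is, impose $u(0)=0$. Put
$$f(x)=\langle x\rangle^{2\sigma-1}\quad(x\in X),\qquad \Lambda=\lambda_1\Big(\frac{1-2\sigma}p\Big)>0 .$$
Then $W_f$ is a strictly positive optimal Hardy weight, $W_f(x)\sim\Lambda|x|^{-2\sigma}$ as $|x|\to\infty$, and
$$W_f(x)>\Lambda|x|^{-2\sigma}\qquad\text{for every }x\ne0 .$$
For all $u\in\ell^p(X,\langle x\rangle^{-2\sigma})$,
$$\mathcal E_p(u)\ \ge\ \sum_{x\in X}W_f(x)|u(x)|^p\ \ge\ \Lambda\sum_{x\ne0}\frac{|u(x)|^p}{|x|^{2\sigma}}, \tag{3}$$
and $\Lambda$ is the best constant in the inequality between the outer terms.

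For $\sigma<\frac12$, $\Lambda$ is the continuum constant of [BJLP]. By the equivalence between Hardy inequalities and contractivity in [BGKS, §2.4], the operator $-L+C|x|^{-2\sigma}1_{x\ne0}$ generates a contraction semigroup on $\ell^p(X)$ exactly when $C\le\Lambda$.

**Theorem 4.** Consider either of the following families.

* The Dirichlet Laplacian on $\mathbb N$, with $f=x^{\alpha(1+a)}$, $0<\alpha\le1$ and $(p,\alpha)\ne(2,1)$. Put $\alpha_*=\frac1{1+a}$.
* $\Delta^\sigma$ on $\mathbb Z^d$, with $0<\sigma<\min\{1,\frac d2\}$, $f=\kappa_{-\alpha}^{1+a}$ and $\sigma<\alpha<\frac d2$. Put $\alpha_*=\frac{2\sigma+da}{2(1+a)}$.

(a) The Hardy weight $W_f$ is positive-critical for $\alpha<\alpha_*$, optimal for $\alpha=\alpha_*$, and not critical for $\alpha>\alpha_*$.

(b) In the second family, with $s=d-2\alpha$,
$$W_f(x)\sim\Psi|x|^{-2\sigma},\qquad\Psi=\frac{a\lambda_d(s)+\lambda_d(as)}{1+a}.$$
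At $\alpha=\alpha_*$ we have $\Psi=\lambda_d(\frac{d-2\sigma}p)$.

(c) In the second family with $d=1$ and $p\ne2$, there is $B>0$ such that
$$W_f(x)=\Psi|x|^{-2\sigma}-(B+o(1))|x|^{as-1-2\sigma}.$$
For $d=1$, $p=2$ and $\alpha=\alpha_*$,
$$W_f(x)=\Lambda|x|^{-2\sigma}\Big(1-\frac{\sigma(1-4\sigma^2)}{48x^2}+o(x^{-2})\Big).$$

Part (c) answers the question of [BGKS] in the negative. It also shows that the optimal members of the families in [BGKS] and [KN] lie *below* $\Lambda|x|^{-2\sigma}$ for large $|x|$. So the power-weight inequality in (3) does not follow from them by pointwise comparison. To my knowledge it is new even for $p=2$.

## 2. Criticality theory

### Standard facts

We use the following facts on quadratic forms; see [KLW, Chapter 6] and [HKP2, §§2–4]. Fix $o\in X$. For a connected kernel $b$, let
$$Q^b(v)=\frac12\sum_{x,y} b(x,y)(v_x-v_y)^2,$$
and let $D_0(b)$ be the closure of $C_c$ in the norm $(Q^b(v)+v_o^2)^{1/2}$.

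**(F1)** A pointwise limit of functions $v_n\in C_c$ with $\sup_nQ^b(v_n)<\infty$ belongs to $D_0(b)$.

**(F2)** Recurrence of $b$ is equivalent to each of the following:

* $1\in D_0(b)$;
* $\inf\{Q^b(v):v\in C_c,\ v_o=1\}=0$;
* there is a *null sequence*, that is, $v_n\in C_c$ with $0\le v_n\le1$, $v_n\to1$ pointwise and $Q^b(v_n)\to0$.

**(F3)** Write $Q=\mathcal E_2$. On a transient graph, the Dirichlet Green functions $G_n$ of finite sets $K_n\uparrow X$ increase to the symmetric Green function $G$. It satisfies $0<G(x,y)\le G(x,x)<\infty$, and $LG\mu=\mu$ for $\mu\in\ell^1$. Moreover $v_y^2\le G(y,y)Q(v)$ for $v\in C_c$.

We abbreviate $Q_f=Q^{k_f}$. For $0<r\le1$ we have $1-t^r\ge r(1-t)$. Hence every $g>0$ in the domain of $L$ satisfies
$$\frac{Lg^r}{g^r}\ge r\,\frac{Lg}g. \tag{4}$$

### Reduction to a quadratic form

Let $F_p(\xi,\eta)=(p-1)|\xi|^p+|\eta|^p-p\,\xi^{\langle p-1\rangle}\eta$. We have the well-known comparison
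$$F_p(\xi,\eta)\asymp\big(\xi^{\langle p/2\rangle}-\eta^{\langle p/2\rangle}\big)^2\asymp(\xi-\eta)\big(\xi^{\langle p-1\rangle}-\eta^{\langle p-1\rangle}\big), \tag{5}$$
with constants depending only on $p$. Indeed, all three expressions are continuous, $p$-homogeneous and positive off the diagonal. They vanish to exactly second order at $\xi=\eta\neq0$.

**Lemma 5.** Let $f$ be admissible and $u\in C_c$, and put $v=u^{\langle p/2\rangle}/\sqrt f$. Then
$$\mathcal E_p(u)-\sum W_f|u|^p\asymp Q_f(v), \tag{6}$$
with constants depending only on $p$.

*Proof.* Put $h=f^\theta$. We use the identity of [BGKS], which needs no superharmonicity for $u\in C_c$:
$$\mathcal E_p(u)-\sum W_f|u|^p=\frac1p\sum_{x,y}k(x,y)\,h_x^{p-1}h_y\,F_p\Big(\frac{u_x}{h_x},\frac{u_y}{h_y}\Big).$$
Indeed, both sides expand to the absolutely convergent sum
$$\sum_{x,y}k(x,y)\Big[\theta'|u_x|^p\frac{h_y}{h_x}+\theta|u_y|^p\frac{h_x^{p-1}}{h_y^{p-1}}-u_x^{\langle p-1\rangle}u_y\Big].$$
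Now apply (5) and symmetrize in $x,y$. ∎

### Proof of Theorem 1

The scheme follows linear criticality theory [KPP2].

**(a)** Sufficiency follows from (6). Conversely, let $w$ be a Hardy weight. Put $D_x=c_x+\sum_yk(x,y)$ and choose finite connected sets $K_n\uparrow X$ containing $o$. On the simplex of probability vectors $\varphi$ supported in $K_n$, minimize
$$J(\varphi)=\mathcal E_p(\varphi^\theta)-\sum w\varphi=\sum_x(D_x-w_x)\varphi_x-\sum_{x,y}k(x,y)\varphi_x^{\theta'}\varphi_y^\theta\ \ge0 .$$

A minimizer $\varphi$ is strictly positive on $K_n$. Otherwise there are neighbours $x,y\in K_n$ with $\varphi_x=0<\varphi_y$. Moving a small mass $\varepsilon$ from $y$ to $x$ would change $J$ by at most $C\varepsilon-C'\varepsilon^\theta<0$.

Hence all partial derivatives $\partial_xJ(\varphi)$, $x\in K_n$, are equal. Since $J$ is 1-homogeneous, their common value is $J(\varphi)\ge0$. With $f_n=\varphi/\varphi_o$, this reads
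$$\sum_yk(x,y)\Big[\theta'\Big(\frac{f_n(y)}{f_n(x)}\Big)^\theta+\theta\Big(\frac{f_n(y)}{f_n(x)}\Big)^{\theta'}\Big]\le D_x-w_x,\qquad x\in K_n .$$

For each pair of neighbours, this bounds $f_n(y)/f_n(x)$ uniformly for large $n$. By connectedness and a diagonal argument, a subsequence converges pointwise to some $f>0$. Fatou's lemma shows that $f$ is admissible and that $W_f\ge w$.

**(b)** If $w$ is critical, then $w=W_f$ by (a). If $k_f$ were not recurrent, (F2) would give $Q_f(v)\ge\varepsilon v_o^2$ on $C_c$ for some $\varepsilon>0$. By (6) we could then increase $w(o)$, a contradiction.

Conversely, let $w=W_f$ and let $(v_n)$ be a null sequence for $k_f$. Put $u_n=f^\theta v_n^{2/p}$. By (6),
$$\varepsilon_n:=\mathcal E_p(u_n)-\sum wu_n^p\to0.$$
Any Hardy weight $\tilde w\ge w$ satisfies $(\tilde w-w)fv_n^2\le\varepsilon_n$ pointwise, so $\tilde w=w$.

Finally, if $W_g\ge w$, then (6) gives $Q_g(v_n\sqrt{f/g})\lesssim\varepsilon_n$. By Fatou's lemma and connectedness, $f/g$ is constant.

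**(c)** Suppose the improved inequality holds off $K$. Apply it to $u_n1_{X\setminus K}$ and use (6):
$$\varepsilon\sum_{X\setminus K}wfv_n^2\lesssim Q_f(v_n1_{X\setminus K})\le2Q_f(v_n)+2Q_f(v_n1_K).$$
The right side is bounded in $n$. Fatou's lemma gives $\sum wf<\infty$, a contradiction. ∎

## 3. Proof of Theorem 2

### Part (a): criticality

Let $f=G\mu$. It is admissible, and (4) gives
$$W_f\ge2\theta\theta'\mu/f\ge0. \tag{7}$$
We show that $k_f$ is recurrent. As in [HKP2], we use a flux bound and a logarithmic cutoff. The additional point is that $k_f$ can be much larger than the kernel $2k\sqrt{f_xf_y}$ arising for $p=2$.

Let $f_n=G_n\mu$, so that $f_n\in C_c$ and $f_n\uparrow f$. For bounded, continuous, nondecreasing $\Phi$ with $\Phi(0)=0$,
$$Q(f_n,\Phi(f_n))=\sum\mu\,\Phi(f_n)\le\|\mu\|_1\sup\Phi . \tag{8}$$
All summands of the bilinear form on the left are nonnegative. By Fatou's lemma, the bound also holds for $Q(f,\Phi(f))$.

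For $R>0$ put
$$\eta(t)=\big(1-|t-\log f_o|/R\big)_+,\qquad v=\eta(\log f).$$
Then $v_o=1$.

*Step 1: $v\in D_0(k_f)$.* The function $H(t)=\sqrt t\,\eta(\log t)$ is Lipschitz. It vanishes near $0$ and on some interval $[T,\infty)$. By (8),
$$Q(H(f_n))\lesssim Q(f_n\wedge T)\le Q(f_n,f_n\wedge T)\le T\|\mu\|_1 .$$
By (5), (6) and (7),
$$Q_f\big(H(f_n)/\sqrt f\big)\lesssim\mathcal E_p\big(H(f_n)^{2/p}\big)\lesssim Q(H(f_n)).$$
Since $H(f_n)/\sqrt f\to v$ pointwise, (F1) applies.

*Step 2: $v$ has small energy.* Let $\Phi(t)=\int_{-\infty}^{\log t}\eta'^2$, so that $\sup\Phi=2/R$. Suppose $f_x>f_y$ and put $\ell=\log(f_x/f_y)$. By Cauchy–Schwarz,
$$(v_x-v_y)^2\le\ell\,\big(\Phi(f_x)-\Phi(f_y)\big).$$
For $0<r<1$ we have $r\ell e^{-r\ell}\le1-e^{-r\ell}\le1-e^{-\ell}$. Therefore
$$\big(f_x^\theta f_y^{\theta'}+f_x^{\theta'}f_y^\theta\big)\ell=f_x\big(e^{-\theta'\ell}+e^{-\theta\ell}\big)\ell\le\frac{f_x-f_y}{\theta\theta'} .$$
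Consequently
$$Q_f(v)\le\frac{Q(f,\Phi(f))}{\theta\theta'}\le\frac{2\|\mu\|_1}{\theta\theta'R}.$$

Letting $R\to\infty$, the two steps and (F2) show that $k_f$ is recurrent. So $W_f$ is critical.

### Part (a): optimality

Put $\phi(t)=1-\theta't^\theta-\theta t^{\theta'}-2\theta\theta'(1-t)$. This function is convex with $\phi(1)=\phi'(1)=0$, so $\phi\ge0$. Since $Lf=\mu$,
$$W_f(x)f_x=2\theta\theta'\mu_x+(1-2\theta\theta')c_xf_x+\sum_yk(x,y)f_x\,\phi(f_y/f_x).$$
Define
$$m(x,y)=k(x,y)(f_x+f_y)-k_f(x,y)=k(x,y)(f_x^\theta-f_y^\theta)(f_x^{\theta'}-f_y^{\theta'})\ge0.$$
Summing over $x$ and symmetrizing the nonnegative double sum gives
$$\sum W_ff=2\theta\theta'\sum\mu+(1-2\theta\theta')\sum cf+\frac12\sum_{x,y}m(x,y).$$

Suppose this is finite, so that $cf$ and $m$ are summable. By (5), $m\asymp k(\sqrt{f_x}-\sqrt{f_y})^2$. Hence
$$k^2(f_x-f_y)^2\lesssim m\,k\,(f_x+f_y)=m(m+k_f).$$
Let $(v_n)$ be a null sequence for $k_f$. Summation by parts and Cauchy–Schwarz give
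$$\Big|\sum(\mu-cf)v_n\Big|=\frac12\Big|\sum_{x,y}k(x,y)(f_x-f_y)\big(v_n(x)-v_n(y)\big)\Big|
\lesssim\Big(\sum m\Big)^{1/2}\Big(\sum(m+k_f)\big(v_n(x)-v_n(y)\big)^2\Big)^{1/2}.$$
The last factor tends to zero: for the $m$ part use dominated convergence, and for the $k_f$ part use $Q_f(v_n)\to0$. Thus $\sum\mu=\sum cf$. This proves (a).

### Part (b)

Increasing $c$ increases $W_f$ and leaves $k_f$ unchanged. By Theorem 1(b), it therefore suffices to prove the claim for some smaller killing term.

If $k$ is not recurrent, replace $c$ by $0$. Then apply part (a) and (7) with a strictly positive $\mu\in\ell^1$.

Now suppose $k$ is recurrent. Then $c\neq0$, and we may assume $c=c_o\delta_o$ with $c_o>0$. We use a Baire category argument.

*Step 1: $\sup_yG(y,y)=\infty$.* A null sequence $(v_n)$ for $k$ is Cauchy for $Q$. If $G(y,y)$ were bounded, (F3) would make $(v_n)$ uniformly Cauchy. But finitely supported functions on an infinite set cannot converge uniformly to $1$.

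*Step 2: continuity.* Let $\mathcal M=\{\mu\in\ell^1:\mu\ge0\}$, a complete metric space. For $\mu\in\mathcal M$ and $v\in C_c$ put
$$g=G\mu,\qquad f=g^{1+a},\qquad q_v(\mu)=\sum_{x,y}k(x,y)\,g_x\,g_y^a\,(v_x-v_y)^2 .$$
If $\mu\ne0$, then $f$ is admissible and $q_v(\mu)=Q_f(v)$.

For $\nu\in\ell^1$, (F3) and $LG|\nu|\ge0$ give
$$|G\nu(x)|\le G(x,x)\|\nu\|_1,\qquad\sum_yk(x,y)|G\nu(y)|\le D_xG(x,x)\|\nu\|_1 .$$
So, for each $x$, both $g_x$ and $g\in\ell^1(k(x,\cdot))$ depend continuously on $\mu$. The same holds for $g^a$, by $|\xi^a-\eta^a|\le|\xi-\eta|^a$ and Hölder's inequality. Every nonzero summand of $q_v$ has $x$ or $y$ in the finite support of $v$. Hence $q_v$ is continuous on $\mathcal M$.

*Step 3: a generic charge.* The following sets are open and dense in $\mathcal M$.

* For $n\geq1$, the set of $\mu$ such that $q_v(\mu)<1/n$ for some $v\in C_c$ with $v_o=1$. It is open by Step 2. It contains every finitely supported $\mu$, because then $g$ is bounded and $k$ is recurrent.
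* For $n\ge1$, the set of $\mu$ such that $\mu_y^{1+a}G(y,y)^a>n$ for some $y$. It is dense by Step 1: add a small mass at a point where $G(y,y)$ is large.
* For $y\in X$, the set of $\mu$ with $\mu_y>0$.

By Baire's theorem, some $\mu$ lies in all of these sets. The first family shows that $k_f$ is recurrent. By (4),
$$W_f=\frac a{1+a}\frac{Lg}g+\frac1{1+a}\frac{Lg^a}{g^a}\ge\frac a{1+a}\frac\mu g>0 .$$
Finally,
$$W_f(y)f(y)\ge\frac a{1+a}\,\mu_y^{1+a}G(y,y)^a,$$
and the right side is unbounded in $y$. So $\sum W_ff=\infty$, and $W_f$ is optimal. ∎

## 4. Two lattice lemmas

In this section $0<\sigma<1$. The graph is that of $\Delta^\sigma$ on $X=\mathbb Z^d$, or on $X=\mathbb Z^d\setminus\{0\}$ with the Dirichlet condition at $0$.

Let $\chi_N(x)=\min\{1,(2-|x|/N)_+\}$. Then
$$\sum_yk_\sigma(x-y)\big(\chi_N(x)-\chi_N(y)\big)^2\lesssim(N+|x|)^{-2\sigma}. \tag{9}$$
For $|x|\le4N$, this follows by bounding the square by $\min\{1,|x-y|^2/N^2\}$. For $|x|>4N$, the sum is $O(N^d|x|^{-d-2\sigma})$.

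**Lemma 6.** Let $f\asymp\langle x\rangle^{-\gamma}$ with $\theta\gamma,\theta'\gamma\in(-2\sigma,d)$. Then $f$ is admissible, and $k_f$ is recurrent if and only if $\gamma\ge d-2\sigma$.

*Proof.* Admissibility follows from $\theta\gamma,\theta'\gamma>-2\sigma$.

To estimate $Q_f(\chi_N)$, it suffices by symmetry to sum over $|x|\le|y|$. A nonzero term then has $|x|\le2N$ and $|y|\ge N$. Let $(s,t)$ be either ordering of $(\theta\gamma,\theta'\gamma)$. For $|x|\le2N$,
$$\sum_{|y|\ge N}|y|^{-t}k_\sigma(x-y)\big(\chi_N(x)-\chi_N(y)\big)^2\lesssim N^{-t-2\sigma}.$$
Here we use (9) for $|y|\le4N$, and $k_\sigma(x-y)\lesssim|y|^{-d-2\sigma}$ for $|y|>4N$. Since $\sum_{|x|\le2N}\langle x\rangle^{-s}\lesssim N^{d-s}$, we obtain
$$Q_f(\chi_N)\lesssim N^{d-2\sigma-\gamma}.$$
If $\gamma\ge d-2\sigma$, then (F1) and (F2) give recurrence.

Now let $\gamma<d-2\sigma$. For $v\in C_c$ and $j\geq0$, let $\bar v_j$ be the mean of $v$ on $S_j=\{2^j\le|x|<2^{j+1}\}$. We have $|S_j|\asymp2^{jd}$, and $k_f\gtrsim2^{-j(d+2\sigma+\gamma)}$ on $S_j\times S_{j+1}$. By Jensen's inequality,
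$$|\bar v_j-\bar v_{j+1}|^2\lesssim2^{-j(d-2\sigma-\gamma)}Q_f(v).$$
Taking square roots and summing gives $|\bar v_0|^2\lesssim Q_f(v)$. This excludes a null sequence. ∎

The case $d=1$, $\gamma=0$ shows that a Dirichlet condition is necessary in Theorem 3 when $\sigma>\frac12$.

**Lemma 7.** If $w$ is a Hardy weight for this graph, then $\mathcal E_p(u)\ge\sum w|u|^p$ for all $u\in\ell^p(X,\langle x\rangle^{-2\sigma})$.

*Proof.* Extend $u$ by zero to $\mathbb Z^d$, and assume $\mathcal E_p(u)<\infty$. By (5), $U=u^{\langle p/2\rangle}$ satisfies $Q(U)<\infty$. By (9) and dominated convergence,
$$Q(U-\chi_NU)\lesssim\sum_{x,y}k_\sigma(x-y)(1-\chi_N(y))^2(U_x-U_y)^2+\sum_x\frac{U_x^2}{(N+|x|)^{2\sigma}}\to0 .$$
Thus the summands of $Q(\chi_NU)$ converge in $\ell^1$. By (5), up to a constant they dominate the summands of $\mathcal E_p(\chi_N^{2/p}u)$, which converge pointwise. Hence $\mathcal E_p(\chi_N^{2/p}u)\to\mathcal E_p(u)$. Apply the Hardy inequality to $\chi_N^{2/p}u$ and use Fatou's lemma. ∎

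## 5. The sharp inequality on ℤ

The key step is an exact formula for the discrete fractional Laplacian of a pure power, in which both terms are nonnegative.

**Proposition 8.** Let $\sigma\in(0,1)\setminus\{\frac12\}$, and let $s$ lie strictly between $0$ and $1-2\sigma$. Put $h(x)=|x|^{-s}$ for $x\ne0$. Put $h(0)=1$ if $\sigma<\frac12$, and $h(0)=0$ if $\sigma>\frac12$. Then there is a function $\beta$ with $0\le\beta(t)\lesssim1+t$ such that, for all integers $x\ge1$,
$$\Delta^\sigma h(x)=\int_0^\infty e^{-xt}\Big(2\sinh\frac t2\Big)^{2\sigma}\Big[\frac{\lambda_1(s)}{\Gamma(s+2\sigma)}\,t^{s-1}+\frac{\sin\pi\sigma}\pi\,\beta(t)\Big]dt. \tag{10}$$

*Proof.* Note that $0<|s|<1$ and $s+2\sigma>0$. Put
$$C_s=2(2\pi)^{s-1}\Gamma(1-s)\sin\frac{\pi s}2 .$$
We use three classical facts about the polylogarithm and the zeta functions [DLMF, §§25.4, 25.12, 25.13]:

* $\zeta(s)=C_s\zeta(1-s)$;
* $\operatorname{Li}_s(e^{-\omega})-\Gamma(1-s)\omega^{s-1}$ extends analytically to $|\omega|<2\pi$;
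* $2\operatorname{Re}\operatorname{Li}_s(e^{2\pi iz})=C_s\big[\zeta(1-s,z)+\zeta(1-s,1-z)\big]$ for $0<z<1$ (Hurwitz's formula, continued analytically in $s$).

*Step 1: Fourier representation.* Let $h_0=h-h(0)\delta_0$. For $\varepsilon>0$, the function $e^{-\varepsilon|x|}h_0(x)$ is summable, so
$$\Delta^\sigma\big(e^{-\varepsilon|\cdot|}h_0\big)(x)=\int_0^1(2\sin\pi z)^{2\sigma}\,2\operatorname{Re}\operatorname{Li}_s(e^{-\varepsilon+2\pi iz})\,e^{2\pi ixz}dz .$$
By the second fact, the integrand is $O(\min\{z,1-z\}^{2\sigma+s-1})$, uniformly for $\varepsilon\le1$. Since $s+2\sigma>0$, dominated convergence applies on both sides as $\varepsilon\to0$. We obtain
$$\Delta^\sigma h_0(x)=C_s\int_0^1P(z)\,dz,\qquad P(z)=(2\sin\pi z)^{2\sigma}\big[\zeta(1-s,z)+\zeta(1-s,1-z)\big]e^{2\pi ixz}.$$

*Step 2: moving the contour.* Write $\zeta(1-s,z)=z^{s-1}+Z(z)$, where
$$Z(z)=\zeta(1-s,1+z)=\zeta(1-s)+\sum_{n\ge1}\big[(n+z)^{s-1}-n^{s-1}\big]. \tag{11}$$
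The function $Z$ is analytic for $\operatorname{Re}z>-1$. It satisfies $|Z(z)|\lesssim1+|z|$ for $\operatorname{Re}z\ge0$.

In the half-strip $0<\operatorname{Re}z<1$, $\operatorname{Im}z>0$, we have $\operatorname{Re}\sin\pi z>0$. So, with principal powers, $P$ is analytic there. It is continuous up to the boundary, apart from possible integrable singularities at $0$ and $1$. It decays exponentially as $\operatorname{Im}z\to\infty$, because $x>\sigma$. Also $P(1-\bar z)=\overline{P(z)}$, because $x$ is an integer.

Cauchy's theorem therefore gives
$$\int_0^1P(z)\,dz=i\int_0^\infty\big[P(i\tau)-P(1+i\tau)\big]d\tau=-2\int_0^\infty\operatorname{Im}P(i\tau)\,d\tau .$$
On the imaginary axis,
$$P(i\tau)=e^{i\pi\sigma}(2\sinh\pi\tau)^{2\sigma}\big[(i\tau)^{s-1}+2\operatorname{Re}Z(i\tau)\big]e^{-2\pi x\tau}.$$
With $s'=1-2\sigma-s$, it follows that
$$\Delta^\sigma h_0(x)=2C_s\int_0^\infty e^{-2\pi x\tau}(2\sinh\pi\tau)^{2\sigma}\Big[\sin\frac{\pi s'}2\,\tau^{s-1}-2\sin(\pi\sigma)\operatorname{Re}Z(i\tau)\Big]d\tau .$$

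Substitute $t=2\pi\tau$ and use (2), noting that $1-s'=s+2\sigma$. Then add $h(0)\Delta^\sigma\delta_0(x)=-h(0)k_\sigma(x)$, using (1). This gives (10) with
$$\beta(t)=-2C_s\operatorname{Re}Z\Big(\frac{it}{2\pi}\Big)-h(0).$$
The bound $|\beta(t)|\lesssim1+t$ follows from the bound on $Z$.

*Step 3: $\beta\ge0$ when $\sigma<\frac12$.* Here $0<s<1$ and $C_s>0$. We have
$$\operatorname{Re}(n+i\tau)^{s-1}\le|n+i\tau|^{s-1}\le n^{s-1}.$$
So (11) gives $\operatorname{Re}Z(i\tau)\le\zeta(1-s)$, and hence $\beta\ge-2\zeta(s)-1$.

The sequence $n^{-s}$ is convex and decreases to zero, so
$$(2^{1-s}-1)(-\zeta(s))=\sum_{n\ge1}(-1)^{n-1}n^{-s}\ge\frac12 .$$
Since $0<2^{1-s}-1<1$, we get $-2\zeta(s)>1$. Thus $\beta>0$.

*Step 4: $\beta\ge0$ when $\sigma>\frac12$.* Here $-1<s<0$, $C_s<0$ and $h(0)=0$. Now $Z(i\tau)=\sum_{n\ge1}(n+i\tau)^{s-1}$, so
$$\operatorname{Re}Z(i\tau)=\frac1{\Gamma(1-s)}\int_0^\infty\rho(y)\cos(\tau y)\,dy,\qquad\rho(y)=y^{-s-1}\cdot\frac y{e^y-1}.$$
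Both factors of $\rho$ are positive, decreasing and convex. For the convexity of the second, write it as $\frac y2\coth\frac y2-\frac y2$ and use $(y\coth y)''=2(y\coth y-1)/\sinh^2y>0$. Hence $\rho''\ge0$.

As in Pólya's criterion, we integrate by parts twice. The boundary terms vanish because $s<0$, and
$$\int_0^\infty\rho(y)\cos(\tau y)\,dy=\int_0^\infty\rho''(y)\,\frac{1-\cos\tau y}{\tau^2}\,dy\ge0 .$$
Thus $\beta\ge0$. ∎

### Proof of Theorem 3

In the range of Proposition 8, $s$ and $s'$ have the same sign, so $\lambda_1(s)>0$ by (2). Since $2\sinh(t/2)>t$, formula (10) and evenness give
$$\frac{\Delta^\sigma h(x)}{h(x)}>\lambda_1(s)|x|^{-2\sigma},\qquad x\ne0. \tag{12}$$
By Watson's lemma, the first term in (10) is asymptotic to $\lambda_1(s)x^{-s-2\sigma}$, and the second is $O(x^{-1-2\sigma})$. Since $s<1$, the ratio of the two sides of (12) tends to $1$.

The functions $f^\theta$ and $f^{\theta'}$, extended by zero if $\sigma>\frac12$, are exactly the functions $h$ with $s=\theta(1-2\sigma)$ and $s=\theta'(1-2\sigma)$. For both values, $\lambda_1(s)=\Lambda$ by (2). Hence $W_f(x)>\Lambda|x|^{-2\sigma}$ for $x\ne0$, and $W_f(x)\sim\Lambda|x|^{-2\sigma}$. If $\sigma<\frac12$, then also $W_f(0)>0$, because $f$ is nonconstant and attains its maximum at $0$.

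Lemma 6 with $\gamma=1-2\sigma$ shows that $k_f$ is recurrent. Moreover,
$$\sum W_ff\ge\Lambda\sum_{x\ne0}|x|^{-1}=\infty.$$
So $W_f$ is optimal. Lemma 7 gives (3). Since $W_f\sim\Lambda|x|^{-2\sigma}$, a constant larger than $\Lambda$ would contradict Theorem 1(c). ∎

## 6. Proof of Theorem 4

In both families $f=g^{1+a}$ with $g$ superharmonic, so $W_f\ge0$ by (4).

**The half-line.** Here $k_f(x,x+1)\asymp x^{\alpha(1+a)}$. A weighted half-line is recurrent exactly when the sum of its resistances diverges. So $W_f$ is critical if and only if $\alpha(1+a)\le1$. Taylor expansion gives
$$W_f(x)\sim\frac{\alpha a}{1+a}\big(2-\alpha(1+a)\big)x^{-2},$$
with a positive coefficient. Hence $\sum W_ff<\infty$ if and only if $\alpha(1+a)<1$. This proves (a) for the first family.

**The lattice: (a) and (b).** For $0<s<d$, let $R_s>0$ be the multiple of $\kappa_{-(d-s)/2}$ with $R_s(x)\sim|x|^{-s}$. We use the following results from [HKP1, §2 and Theorem A.1]:
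$$R_s(x)=|x|^{-s}\big(1+O(|x|^{-2})\big),\qquad \Delta^\sigma R_s=\lambda_d(s)R_{s+2\sigma}\quad\text{if }s<d-2\sigma. \tag{13}$$

Let $s=d-2\alpha\in(0,d-2\sigma)$ and $r=R_s^a-R_{as}$. Then $r=O(\langle x\rangle^{-as-2})$. By (13),
$$W_f=\frac a{1+a}\frac{\Delta^\sigma R_s}{R_s}+\frac1{1+a}\frac{\Delta^\sigma R_s^a}{R_s^a}
=\Psi|x|^{-2\sigma}+\frac1{1+a}\frac{\Delta^\sigma r}{R_s^a}+O(|x|^{-2\sigma-2}). \tag{14}$$
Since $k_\sigma$ is summable,
$$\Delta^\sigma r(x)=-\sum_{|y|\le|x|/2}k_\sigma(x-y)r(y)+O(|x|^{-as-2}). \tag{15}$$
The sum in (15) is $O\big(|x|^{-d-2\sigma}\sum_{|y|\le|x|}\langle y\rangle^{-as-2}\big)$. As $as<d$ and $\sigma<1$, we get $\Delta^\sigma r=o(|x|^{-as-2\sigma})$. So $W_f\sim\Psi|x|^{-2\sigma}$, with $\Psi>0$.

Now $f\asymp\langle x\rangle^{-\gamma}$ with $\gamma=(1+a)s$, and $\{\theta\gamma,\theta'\gamma\}=\{s,as\}$. By Lemma 6 and Theorem 1(b), $W_f$ is critical if and only if $\gamma\ge d-2\sigma$, that is, $\alpha\le\alpha_*$. Also $\sum W_ff<\infty$ if and only if $\gamma>d-2\sigma$. This proves (a).

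At $\alpha=\alpha_*$ we have $s+as=d-2\sigma$. Hence $\lambda_d(s)=\lambda_d(as)=\lambda_d(\frac{d-2\sigma}p)$, which completes (b).

**Part (c).** For $d=1$ the Riesz kernel is explicit [CR]:
$$R_s(x)=\frac{\Gamma(|x|+\frac{1-s}2)}{\Gamma(|x|+\frac{1+s}2)},\qquad\frac1s\log R_s(x)=-\int_{-1/2}^{1/2}\psi\Big(|x|+\frac12+st\Big)dt, \tag{16}$$
where $\psi=\Gamma'/\Gamma$. Since $\psi$ is strictly concave, the last expression is strictly increasing in $s$.

If $p\ne2$, then $a<1$, and therefore $r=R_s^a-R_{as}>0$ everywhere. The function $r$ is summable, and $as+2>1+2\sigma$. By (1), $k_\sigma(x)\sim A|x|^{-1-2\sigma}$ with $A>0$. Dominated convergence in (15) gives
$$\Delta^\sigma r(x)\sim-A\Big(\sum_yr(y)\Big)|x|^{-1-2\sigma}.$$
Then (14) yields the claim with $B=\frac A{1+a}\sum_y r(y)>0$.

If $p=2$ and $\alpha=\alpha_*$, then $W_f=\Lambda R_{1/2+\sigma}/R_{1/2-\sigma}$. From (16) and $\psi(z+\frac12)=\log z+\frac1{24z^2}+O(z^{-4})$ we get
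$$R_s(x)=|x|^{-s}\Big(1+\frac{s^3-s}{24x^2}+O(x^{-4})\Big).$$
Substituting $s=\frac12\pm\sigma$ gives the stated expansion. ∎
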